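# Phase diagram and critical point of the circular Rosenzweig-Porter ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circular Rosenzweig-Porter ensemble is a random matrix model for many-body localization in periodically driven systems. Its phase diagram has so far been inferred from numerical data. We prove it for all coupling strengths. Wigner-Dyson level statistics and extended Gaussian eigenstates appear precisely when one scaling parameter diverges, however slowly. We obtain the inverse participation ratios of these states with their prefactors, and the exact shape of the eigenstates at every matrix dimension. At the localization transition, the circular and the ordinary Rosenzweig-Porter ensemble converge to the same random operator. This establishes the scaling collapse with exponent $\nu=1$ that has been observed for both.

## I. Introduction

Many-body localization is hard to analyze in microscopic models, and much of its phenomenology is therefore studied with random matrices. A standard choice is the Rosenzweig-Porter (RP) ensemble [1], which has an ergodic, a fractal, and a localized phase [2]. The interior of each phase is by now well understood mathematically [3–7]. Much less is known about the localization transition itself.

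For periodically driven systems, Buijsman and Bar Lev [8] introduced the circular RP (CRP) ensemble by running Dyson's Brownian motion [9] from a random diagonal unitary matrix. Using matrices of dimension up to 1000, they found level spacing ratios and inverse participation ratios that behave as in the RP ensemble, and a roughly Lorentzian eigenstate shape. Later work addressed sampling and long-range statistics [10]. Exact correlations between initial and final eigenphases [11] and a local law for Brownian motion on the unitary group [12] are available. To our knowledge, the findings of Ref. [8] have not been proved.

In this work, we prove them, with a corrected formula for the shape. Our estimates lose no power or logarithm of the matrix dimension, which allows us to go beyond the known theorems for the RP ensemble. We find the exact condition for delocalization, construct the joint limit of levels and eigenstates at the transition of both ensembles, and show that this limit connects the two adjacent phases.

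Sec. II summarizes what is known for the RP ensemble. Sec. III defines the circular analogue and states the results, which are proved in Sec. IV. Sec. V gives conclusions and open questions.

## II. Rosenzweig-Porter ensemble

The RP ensemble is formed by the $N\times N$ matrices

$$H=H_0+\epsilon N^{-\gamma/2}V. \tag{1}$$

Here $H_0$ is diagonal with independent standard Gaussian entries. The matrix $V$ belongs to the Gaussian orthogonal ensemble (GOE), with variance 1 off the diagonal and 2 on it. For level spacings $s_n$, eigenstates $|\psi_n\rangle$, and basis states $|j\rangle$, the usual diagnostics are

$$r_n=\min\Big(\frac{s_{n+1}}{s_n},\frac{s_n}{s_{n+1}}\Big),\qquad \mathrm{IPR}_q=\sum_j|\langle j|\psi_n\rangle|^{2q}. \tag{2}$$

The level statistics are Wigner-Dyson for fixed $\gamma<2$ [3] and Poissonian for fixed $\gamma>2$ [4]. The corresponding mean ratios are $\bar r\approx0.53$ and $\bar r=2\ln2-1$ [13]. Numerically, $\bar r$ collapses onto a function of $(\gamma-2)(\ln N)^{1/\nu}$ with $\nu=1$ [14]. At $\gamma=2$, the two-level function is known for unitary symmetry [15], and integral representations exist for orthogonal symmetry [16]. The dynamics of infinitely many levels, without eigenstates, is constructed in Refs. [17].

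For $1<\gamma<2$ and $q>1/2$, one has $\mathrm{IPR}_q\sim N^{-(q-1)D_q}$ with $D_q=2-\gamma$ [2]. Bogomolny and Sieber [18] derived the prefactors from a Gaussian ansatz with a Lorentzian variance profile. Non-ergodic delocalization was proved in Ref. [4], and Gaussian amplitudes in Ref. [5]. Recently, Cipolloni, Erdős, and Henheik [6] obtained local laws for arbitrary $H_0$. Fyodorov, Shcherbina, and Shcherbina [7] proved the asymptotics of $\mathrm{IPR}_q$ for unitary symmetry and fixed $1<\gamma<2$.

The theorems of Refs. [3–7] either stay a power of $N$ away from the transition or allow error factors $N^\delta$. They do not resolve the window in which $(\gamma-2)\ln N$ is bounded. For band matrices, an analogous window was recently treated in Ref. [19].

## III. Circular analogue

Let $X(t)$ be the symmetric matrix Brownian motion for which $X(1)$ is a GOE matrix. In Itô form, Dyson's process on symmetric unitary matrices $S=U^TU$ reads

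$$dS=iU^T\,dX\,U-\tfrac12(N+1)S\,dt. \tag{3}$$

The drift is the second-order term of $U^Te^{i\,dX}U$, and keeps $S$ unitary. The CRP ensemble is the law of $S$ at $t=\epsilon^2N^{-\gamma}$, starting from $D=\operatorname{diag}(e^{i\theta_j^{(0)}})$ with independent uniform phases in $[-\pi,\pi)$.

The generator of Eq. (3) is the Laplacian $\Delta$ of the compact symmetric space $U(N)/O(N)$ with the Hilbert-Schmidt metric. Its equilibrium is the circular orthogonal ensemble (COE). Since $S\mapsto W^TSW$ is an isometry for unitary $W$, we can write

$$S=D^{1/2}BD^{1/2}, \tag{4}$$

where $B$ solves Eq. (3) from the identity and is independent of $D$. The joint law of $D$ and $S$ is invariant under a common rotation of all phases.

We use units of the mean spacing, $x_n=N\theta_n/2\pi$ for the eigenphases and $d_j=N\theta_j^{(0)}/2\pi$ for the initial phases. The levels are ordered and continued by $x_{n+N}=x_n+N$, with $s_n=x_{n+1}-x_n$. The label 0 is given to a uniformly chosen level. The eigenstates are real and have random signs. We define

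$$\tau=\frac{N^2t}{4\pi^2}=\frac{\epsilon^2N^{2-\gamma}}{4\pi^2},\qquad \Gamma=\frac{Nt}{2}, \tag{5}$$

and the periodic Lorentzian

$$\Lambda_y(x)=\sum_{l\in\mathbb Z}\frac{y/\pi}{(x+lN)^2+y^2}=\frac1N\,\frac{\sinh(2\pi y/N)}{\cosh(2\pi y/N)-\cos(2\pi x/N)}. \tag{6}$$

Constants $C$ never depend on $N$ or $t$.

**Result 1 (level statistics).** For $N\ge3$ and $\tau\ge1$, the CRP spacings $s_n$ and the spacings $s_n'$ of the COE of the same dimension can be coupled so that, for every $n$,

$$\mathbb E\ln^2(s_n/s_n')\le C\tau^{-1/2}\ln^3(2+\tau). \tag{7}$$

Since $r_n=e^{-|\ln s_{n+1}-\ln s_n|}$, the two values of $\bar r$ differ by at most $C\tau^{-1/4}\ln^{3/2}(2+\tau)$.

**Result 2 (extended eigenstates).** Let $N\to\infty$ and $\tau\to\infty$ at any relative rate. Fix $q\ge0$ and an integer $K$, and put $w_j=\Lambda_{\pi\tau}(x_0-d_j)$. Choose $K$ distinct sites with probability proportional to the product of their weights $w_j^q$. On these sites, the amplitudes $\langle j|\psi_0\rangle/\sqrt{w_j}$ converge to independent standard Gaussians. Moreover, for the state $|\psi_0\rangle$,

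$$\frac{\mathrm{IPR}_q}{g_q\,N^{1-q}\,P_{q-1}(\coth\Gamma)}\to1\quad\text{in mean square}. \tag{8}$$

Here $P_{q-1}$ is the Legendre function, and $g_q$ is the absolute moment of order $2q$ of a standard Gaussian.

For $q>1/2$, $P_{q-1}(z)$ grows as a constant times $z^{q-1}$. Thus $D_q=1$ for $\gamma\le1$ and $D_q=2-\gamma$ for $1<\gamma<2$. Eq. (8) also gives the full crossover at $\gamma=1$, for example $N\,\mathrm{IPR}_2\to3\coth(\epsilon^2/2)$.

For the transition, we define $\mathcal H=(N/2\pi i)\ln S$, with spectrum in $[-N/2,N/2)$. For the RP ensemble we instead put $\mathcal H=NH/\sqrt{2\pi}$, $d_j=N(H_0)_{jj}/\sqrt{2\pi}$, and $\tau=\epsilon^2N^{2-\gamma}/2\pi$. We order the sites by increasing $|d_j|$ and pad finite resolvents with zeros.

**Result 3 (critical and localized regime).** Let $0\le\tau_*<\infty$. Take a Poisson process $(d_j)$ of unit density on the line and an independent infinite GOE array $V$. Let $\mathcal H^{(L)}$ be the restriction of $\operatorname{diag}(d_j)+\sqrt{\tau_*}\,V$ to the sites with $|d_j|\le L$.

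(a) There is a random self-adjoint operator $\mathcal H_{\tau_*}$ on $\ell^2(\mathbb N)$, with simple discrete spectrum, such that $\|(\mathcal H^{(L)}-i)^{-1}-(\mathcal H_{\tau_*}-i)^{-1}\|\to0$ in probability as $L\to\infty$.

(b) Let $N\to\infty$ and $\tau\to\tau_*$. In both ensembles, $(\mathcal H-i)^{-1}$ converges in law to $(\mathcal H_{\tau_*}-i)^{-1}$ in the operator norm. In particular, the levels near zero and their eigenstates converge jointly, the latter in $\ell^2$ up to sign.

(c) For $\tau_*>0$, the limiting levels are neither Poissonian nor Wigner-Dyson.

(d) Let $\mathcal R(\tau)$ and $\mathcal I(\tau)$ be the expected sums of $r_n$ and $\mathrm{IPR}_2$ over the levels of $\mathcal H_\tau$ in $[0,1)$. For the CRP ensemble, uniformly over all $t>0$ as $N\to\infty$,

$$\bar r=\mathcal R(\tau)+o(1),\qquad \overline{\mathrm{IPR}}_2=[1+o(1)]\,\mathcal I(\tau)\,\Gamma\coth\Gamma. \tag{9}$$

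Both functions are continuous, with $\mathcal R(0)=2\ln2-1$ and $\mathcal I(0)=1$. As $\tau\to\infty$, $\mathcal R$ tends to the Wigner-Dyson value and $\tau\mathcal I(\tau)\to3/(2\pi^2)$.

The CRP levels are therefore asymptotically Poissonian if and only if $\tau\to0$, and Wigner-Dyson if and only if $\tau\to\infty$. Because $\ln\tau=-(\gamma-2)\ln N+\text{const}$, Eq. (9) is the collapse with $\nu=1$. The same functions describe the critical window at the center of the RP spectrum, with $\epsilon_{\rm CRP}=\sqrt{2\pi}\,\epsilon_{\rm RP}$.

**Result 4 (shape).** For every $N$ and $t>0$, the mean intensity at a given phase difference $\theta=\theta_n-\theta_j^{(0)}$ is

$$\overline{|\langle j|\psi_n\rangle|^2}=\frac{\mathcal V(\theta)}{N-1+\mathcal V(\theta)},\qquad \mathcal V(\theta)=1+2\sum_{k\ge1}e^{-tk(N-1+2k)/2}\cos k\theta. \tag{10}$$

## IV. Analytical evaluation

We write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$, and let constants depend on $p$, $q$, and $K$. Besides standard martingale inequalities, we use the following facts.

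- **Heat flow.** Let $u>0$ solve $\partial_tu=\Delta u$ for $t>0$ on a compact manifold with nonnegative sectional curvature and parallel Ricci tensor, such as $U(N)/O(N)$. Then $\operatorname{Hess}\ln u\ge-1/(2t)$, by Hamilton's inequality [20]. The Fisher information $\int|\nabla u|^2/u$, which is the decay rate of $\int u\ln u$, is nonincreasing [21].
- **Wegner and Minami estimates** [22]. Add $n$ independent diagonal entries with densities at most $\varrho$ to a fixed symmetric $n\times n$ matrix. The number $\mathcal N$ of eigenvalues in an interval $I$ obeys $\mathbb E\mathcal N\le Cn\varrho|I|$ and $\mathbb E\mathcal N(\mathcal N-1)\le C(n\varrho|I|)^2$.
- **Level dynamics** [23]. Dyson's equations for the levels, on the line and on the circle, have unique strong solutions from any initial condition, without collisions at positive times.
- **Rosenthal's inequality.** Take independent centered variables, each bounded by $\beta\le1$, whose first absolute moments add up to at most 2. Their sum has $p$-norm at most $C\sqrt\beta$.
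- **M. Riesz's theorem.** Harmonic conjugation on the circle is bounded in $L^p$ for $1<p<\infty$.

Several ideas below have precedents. Characteristics were used for local laws in Refs. [4, 12], and convex functionals for nonlocal transport equations in Ref. [24]. Entropy dissipation [25], coupling through common noise [26], and mixing of neighboring eigenstates [27] are established routes to universality. The tangent representation in Sec. IV E goes back to Ref. [28].

### A. Exact identities

By Eq. (4), $(S^k)_{ll}=((DB)^k)_{ll}$ is a sum over closed paths of length $k$. Each visited site contributes a positive power of its phase. After multiplying by $e^{-ik\theta_j^{(0)}}$ and averaging over $D$, only the path that stays at $j$ survives, much as in the Lloyd model [29]. Eq. (3) gives $(dB_{jj})^2=-2B_{jj}^2\,dt$, so the drift of $(B_{jj})^k$ is $-\frac12k(N-1+2k)(B_{jj})^k$. For $k\ge1$ this yields

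$$\mathbb E\big[(S^k)_{ll}\,e^{-ik\theta_j^{(0)}}\big]=\delta_{jl}\,e^{-tk(N-1+2k)/2}. \tag{11}$$

The sum of Eq. (11) over $l$, which involves only the levels, was found by Forrester and Nagao [11]. Summing also over $j$, and using the Cauchy-Schwarz inequality with $\mathbb E|\operatorname{tr}D^k|^2=N$, we get

$$\mathbb E|\operatorname{tr}S^k|^2\ge Ne^{-tk(N-1+2k)}. \tag{12}$$

Next, let $z=E+iy$ with $y>0$, put $\zeta=e^{2\pi iz/N}$, and define

$$\mathcal C(z)=\frac1N\frac{S+\zeta}{S-\zeta}=\frac1N\Big(1+2\sum_{k\ge1}\zeta^kS^{-k}\Big)=\frac1{i\pi}\sum_{n\in\mathbb Z}\frac{|\psi_n\rangle\langle\psi_n|}{x_n-z}. \tag{13}$$

Sums over $\mathbb Z$ are taken symmetrically. For a real vector $v$, let

$$F_v=\langle v|\mathcal C|v\rangle,\qquad f_v=\operatorname{Re}F_v=\sum_{n=1}^N\langle v|\psi_n\rangle^2\Lambda_y(E-x_n),\qquad m=\operatorname{tr}\mathcal C=a+ib.$$

Thus $a$ is the smoothed level density, and $\mathbb Ea=1$.

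Eq. (3) implies $dS\,A\,dS=-(SA^TS+S\operatorname{tr}SA)\,dt$. Hence the drift of $S^k$ is

$$-\tfrac12k(N+k)S^k-\sum_{l=1}^{k-1}lS^l\operatorname{tr}S^{k-l}.$$

Taking the complex conjugate and summing the series in Eq. (13) gives

$$dF_v=\big(i\pi mF_v'+\tfrac12F_v''\big)d\tau+\text{martingale term}, \tag{14}$$

where primes denote $z$-derivatives. The same equation holds for $m$.

The martingale term is $-(2i\zeta/N)\,\phi^TdX\,\phi$, with $\phi=U(S-\zeta)^{-1}v$. With $\ell=(N/2\pi)\sinh(2\pi y/N)\ge y$, this gives $|dF_v|^2=2\ell^{-2}f_v^2\,d\tau$. Likewise, $|dm|^2=2\ell^{-2}\sum_{n=1}^N\Lambda_y(E-x_n)^2\,d\tau$. Using $\Lambda_y\le N^{-1}\coth(\pi y/N)$ and the last form in Eq. (13), we find

$$|dF_v|^2\le\frac{2f_v^2}{y^2}d\tau,\qquad |dm|^2\le\frac{Ca}{y^3}d\tau,\qquad |F_v'|\le\frac{f_v}y,\qquad |F_v''|\le\frac{2f_v}{y^2}. \tag{15}$$

In particular $|\nabla\ln f_v|\le1/y$, so $yf_v$ increases and $f_v/y$ decreases with $y$. The same is true of $a$ and $\Lambda_y$.

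### B. Density fluctuations

*Local law.* We claim that for $y\ge1$, $p\ge2$, and all $\tau$,

$$\|m(z)-1\|_p\le C\big[y^{-1}+(y+\tau)^{-1/2}\big]. \tag{16}$$

Define a convex function by $\Phi(1)=\Phi'(1)=0$ and $\Phi''(a)=\chi(a)|a-1|^{p-2}$. Here $\chi$ rises continuously from 0 on $a\le1/2$ to 1 on $a\ge3/4$. On $a\ge0$, $\Phi(a)$ is bounded above and below by positive multiples of $|a-1|^p$. Let $\Psi'=a\Phi''$.

By Eq. (14), the drift of $a$ is $-\pi\partial_E(ab)+\frac12\partial_E^2a$. Rotation invariance allows integration by parts in $E$ under the expectation. With $\partial_Eb=-\partial_ya$ and Eq. (15), we obtain

$$\partial_\tau\mathbb E\Phi(a)\le\pi\,\mathbb E[\Psi(a)\partial_ya]-\tfrac12\mathbb E[\Phi''(a)(\partial_Ea)^2]+Cy^{-3}\,\mathbb E[a|a-1|^{p-2}].$$

Increasing $y$ convolves $a$ with a probability density. The mean of any convex function of $a$ is therefore nonincreasing in $y$. Since $\Psi-\Phi'/2$ is the derivative of a convex function, $\mathbb E[\Psi(a)\partial_ya]\le\frac12\partial_y\mathbb E\Phi(a)$.

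Evaluate $Y=(\mathbb E\Phi)^{2/p}$ at time $T\in[0,\tau]$ and height $y_T=y+\pi(\tau-T)/2$. Hölder's inequality gives $dY/dT\le Cy_T^{-3}(1+Y)$, and hence $Y(\tau)\le CY(0)+Cy^{-2}$.

At $T=0$, $a-1$ is a sum of independent terms $\Lambda_{y_0}(E-d_j)-1/N$, each bounded by $1/y_0$. Rosenthal's inequality gives $Y(0)\le C/y_0$. This proves Eq. (16) for $a-1$. It follows for the conjugate function $b$ by Riesz's theorem and rotation invariance.

The number of levels in $[0,1)$ is at most $Ca(i)$, so all its moments are bounded. For any random function $Y(E)\ge0$ that moves along with rotations of the phases, it follows that

$$\mathbb EY(x_0)=\mathbb E\sum_{x_n\in[0,1)}Y(x_n)\le C\Big\|\sup_{0\le E\le1}Y(E)\Big\|_2. \tag{17}$$

*Rigidity.* For $l\ge1$,

$$\|x_l-x_0-l\|_p\le C\sigma_l,\qquad \sigma_l=\ln(2l)+\frac{l}{\sqrt{l+\tau}}. \tag{18}$$

To see this, let $n(E)$ be the level counting function minus $E$. Its harmonic extension has gradient $(a-1,-b)$. For real $l\ge1$,

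$$n(l)-n(0)=\int_0^l[b(l+iy)-b(iy)]\,dy+\int_0^l[a(E+il)-1]\,dE.$$

For $y<1$, we interpolate between $\|a(iy)\|_1=1$ and $\|a(iy)\|_{2p}\le\|a(i)\|_{2p}/y$. This gives $\|a(iy)\|_p\le Cy^{-\vartheta}$ with $\vartheta<1$, and the same for $b$ by Riesz's theorem. For $y\ge1$ we use Eq. (16). Together these give $\|n(l)-n(0)\|_p\le C\sigma_l$.

By Eq. (17), the same bound holds for $n(x_0+l)-n(x_0)$. If $|x_l-x_0-l|>R\ge1$, then $|n(x_0+l')-n(x_0)|\ge R$ for a positive $l'\in\{l-R,l+R\}$. This has probability at most $C[(\sigma_l+\sqrt R)/R]^p$ for every $p$, which proves Eq. (18).

### C. Level statistics

*Fisher information.* Let $\rho$ be the joint density of the levels relative to the COE, and let $\partial_n=\partial/\partial x_n$. We show that

$$J:=\mathbb E(\partial_0\ln\rho)^2\le C\tau^{-1}\ln(2+\tau). \tag{19}$$

As a function of the matrix, $\rho$ is the heat kernel averaged over $D$ and over orthogonal conjugations. It is thus a smooth positive solution of the heat equation.

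Relative to independent uniform phases, the COE has density $e^{-\mathcal W}/Z$, where $\mathcal W=-\sum_{n<l}\ln|e^{i\theta_n}-e^{i\theta_l}|$. The entropy $\mathbb E\ln\rho$ equals $\ln Z+\mathbb E\mathcal W$ plus the nonnegative entropy relative to independent phases. Initially it equals $\ln Z$. It has therefore decreased by at most $-\mathbb E\mathcal W$. Monotonicity of the Fisher information gives $\tau NJ\le-\mathbb E\mathcal W$.

Now use $\ln|1-e^{i\theta}|\le\ln|1-e^{-1/N+i\theta}|+1/(2N)$ and expand the logarithm:

$$-\mathbb E\mathcal W\le\frac N4+\sum_{k\ge1}\frac{e^{-k/N}}{2k}\big(N-\mathbb E|\operatorname{tr}S^k|^2\big)\le CN+\frac N2\sum_{k=1}^N\frac{\min(1,3Ntk)}k.$$

The second step uses Eq. (12). The right side is at most $CN\ln(2+\tau)$, which proves Eq. (19).

*Level repulsion.* For $N\ge3$,

$$\mathbb E\,s_0^{-3/2}\le C(1+J^{3/4}). \tag{20}$$

Let $\mathcal F_k=\sum_{l\ne k}(x_k-x_l)^{-1}=-\partial_k\mathcal W$. Take an odd function $\varphi$, smooth away from zero, that equals $x^{-1/2}$ on $(0,1]$ and vanishes for $x\ge2$. Put $\xi=\sum_{l\ne0}\varphi(x_0-x_l)$. The joint density of the levels vanishes linearly at collisions, so integration by parts has no boundary terms:

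$$\mathbb E[\partial_0\xi+\xi\mathcal F_0]=-\mathbb E[\xi\,\partial_0\ln\rho]\le\sqrt J\,\|\xi\|_2.$$

Let $Q$ be the sum of $|x_l-x_0|^{-3/2}$ over $0<|x_l-x_0|\le1$. Let $a_0=a(x_0+i)$, which has bounded moments by Eq. (17). The two-level terms on the left are $\varphi'(x)+\varphi(x)/x$. They add up to at least $Q/2-Ca_0$.

We group the three-level terms using invariance under shifts of the labels. A triple with successive distances $\alpha$ and $\beta$ contributes

$$\frac{\omega(\alpha+\beta)-\omega(\alpha)-\omega(\beta)}{\alpha\beta(\alpha+\beta)},\qquad \omega(x)=x^2\varphi(x).$$

For $\alpha+\beta\le1$ this is nonnegative, since $x^{3/2}$ is superadditive. Otherwise its modulus is at most $C(\alpha+\beta)^{-2}$, since $\omega$ is Lipschitz, and it vanishes unless $\min(\alpha,\beta)<2$. The triples with middle level $x_0$ thus contribute at least $-Ca_0^2$.

Finally, Hölder's inequality gives $|\xi|\le Ca_0+Ca_0^{2/3}Q^{1/3}$. Hence $\mathbb EQ\le C+C\sqrt J\,[1+(\mathbb EQ)^{1/3}]$. As $\mathbb EQ$ is finite, Eq. (20) follows.

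For $\tau\ge1$, we deduce

$$\big\|(x_l-x_0)^{-1}-l^{-1}\big\|_{4/3}\le C\sigma_l/l^2. \tag{21}$$

On the event $x_l-x_0\ge l/2$, this follows from Eq. (18). The complement has probability at most $Cl^{-24}$. There we bound the expression by $1/s_0$ and use Eq. (20) with Hölder's inequality. Letting $t\to\infty$ shows that Eqs. (16), (18), and (21) also hold for the COE.

*Coupling.* Keep $\rho$ fixed, and run two diffusions with the same noise in an auxiliary time $T$:

$$dx_k=\sqrt2\,dW_k+[\mathcal F_k(x)+\partial_k\ln\rho]\,dT,\qquad dx_k'=\sqrt2\,dW_k+\mathcal F_k(x')\,dT.$$

The extra drift is smooth and bounded. The first diffusion preserves the CRP level distribution, and the second preserves that of the COE. We start them in these distributions and define

$$h_k=x_k-x_k',\qquad \tilde h_k=\frac1{2L+1}\sum_{|l|\le L}h_{k+l},\qquad \eta_k=h_k-\tilde h_k,$$

with $L=\lceil\sqrt\tau\rceil$.

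The symmetric quadratic form $\sum_{k=1}^Nh_k\eta_k$ depends only on differences of the $h_k$. It is therefore bounded in $T$. Its evolution contains no noise, and summation by parts gives

$$\frac12\frac d{dT}\sum_kh_k\eta_k=\sum_k\Big[\eta_k\,\partial_k\ln\rho-\sum_{l\ge1}(\eta_{k+l}-\eta_k)\,e_{k,l}\Big], \tag{22}$$

where $e_{k,l}=(x_{k+l}'-x_k')^{-1}-(x_{k+l}-x_k)^{-1}$. We average the joint law over label shifts and over a long time interval. The outcome is a coupling of the two ensembles in which the mean of Eq. (22) is arbitrarily small.

Put $\lambda=\ln(2+\tau)$. Eq. (18) gives $\|\eta_0\|_4\le C\lambda$ and $\|\tilde h_l-\tilde h_0\|_4\le C\lambda l/L$. Eq. (21) gives $\|e_{0,l}\|_{4/3}\le C\sigma_l/l^2$. For $l\le L$, we insert $\eta=h-\tilde h$ in Eq. (22). All products $(h_l-h_0)e_{0,l}$ are nonnegative, and we keep only the one with $l=1$. This yields

$$\mathbb E\frac{(s_0-s_0')^2}{s_0s_0'}\le C\lambda\Big[\sum_{l\le L}\frac{\sigma_l}{Ll}+\sum_{l>L}\frac{\sigma_l}{l^2}+\sqrt J\Big]\le\frac{C\lambda^3}{\sqrt\tau}.$$

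Since $\ln^2(s/s')\le(s-s')^2/(ss')$, Result 1 is proved.

### D. Extended eigenstates

In this subsection $\tau\ge1$.

*Local density of states.* Let $\|\cdot\|_p'$ denote the norm conditioned on the initial phases of $K$ given sites. Resampling these phases changes $DB$ by a matrix of rank at most $K$. By interlacing, the number of levels in any arc changes by at most $K$. Hence $m$ changes by at most $K/y$, and Eq. (16) also holds for the conditional norm.

Let $v\ne0$ and $E$ depend only on the conditioned phases. We follow Eq. (14) along $z_T=E+iy_T$, now with $y_T=y+\pi(\tau-T)$. The drift of $F_v$ becomes $i\pi(m-1)F_v'+F_v''/2$. By Eq. (15), the drift of $\ln f_v$ has modulus at most $\pi|m-1|/y_T+C/y_T^2$. Its quadratic variation grows at a rate of at most $2/y_T^2$. Integrating, we obtain for $y\ge1$

$$\Big\|\ln\frac{f_v(E+iy)}{\sum_jv_j^2\,\Lambda_{y+\pi\tau}(E-d_j)}\Big\|_p'\le Cy^{-1/2}. \tag{23}$$

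Take $v=|j\rangle$ for a conditioned site. We have $f_v(E+i)\le yf_v(E+iy)$ and $\Lambda_{y+\pi\tau}\le2y\Lambda_{\pi\tau}$. The ratio $f_v(E+i)/\Lambda_{\pi\tau}(E-d_j)$ therefore exceeds $6y^2$ with conditional probability at most $Cy^{-p/2}$. All its conditional moments are bounded.

*Mixing of neighboring eigenstates.* Let $u$ be the density of $S$ relative to the COE, given $D$. This is a heat kernel. Let $\mathcal L$ be the vector field that rotates $|\psi_n\rangle$ and $|\psi_l\rangle$ into each other at fixed levels. Its flow preserves the COE, so $\mathbb E(\mathcal L\ln u)^2=-\mathbb E\,\mathcal L^2\ln u$.

Put $\delta=(\theta_n-\theta_l)/2$. After a rotation by $\phi$, the relevant block of $S$ is, in terms of Pauli matrices,

$$e^{i(\theta_n+\theta_l)/2}\big[\cos\delta+i\sin\delta\,(\sigma_z\cos2\phi+\sigma_x\sin2\phi)\big].$$

This curve has squared speed $8\sin^2\delta$ and covariant acceleration $-2\sin2\delta\,\partial_\delta$. Therefore

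$$\mathcal L^2\ln u=\operatorname{Hess}\ln u\,(\mathcal L,\mathcal L)-2\sin2\delta\,\partial_\delta\ln u.$$

We bound the Hessian by Hamilton's inequality. In the last term, averaging over $D$ and the eigenstates at fixed levels turns $\partial_\delta\ln u$ into $\partial_\delta\ln\rho$. Thus

$$\mathbb E(\mathcal L\ln u)^2\le\tau^{-1}\|x_n-x_l\|_2^2+4\sqrt J\,\|x_n-x_l\|_2. \tag{24}$$

Let $M=\lfloor\min(N,\tau^{1/20})\rfloor$. Every element of $SO(M)$ is a product of at most $M^2$ plane rotations. Each of them moves the law by at most $\pi\,\mathbb E|\mathcal L\ln u|$ in total variation. Now mix $|\psi_0\rangle,\dots,|\psi_{M-1}\rangle$ with an independent Haar rotation. The joint law of $D$, the levels, and the eigenstates changes by at most $CM^2(M^2/\tau+M\sqrt J)^{1/2}$. By Eq. (19), this tends to zero.

*Gaussian amplitudes.* Laplace's integral for the Legendre function gives

$$c_q:=\int_0^N\Lambda_{\pi\tau}(x)^q\,dx=N^{1-q}P_{q-1}(\coth\Gamma).$$

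Since $|\partial_x\ln\Lambda_{\pi\tau}|\le1/(\pi\tau)$, we have $\max\Lambda_{\pi\tau}^q\le Cc_q/\min(N,\tau)$. Rosenthal's inequality and Eq. (17) then show that $c_q^{-1}\sum_jw_j^q\to1$ in every $L^p$.

Define a probability law on samples with $K$ marked sites by

$$\hat{\mathbb E}[\,\cdot\,]=\mathcal Z^{-1}\,\mathbb E\sum_{j_1,\dots,j_K\ \mathrm{distinct}}w_{j_1}^q\cdots w_{j_K}^q\,[\,\cdot\,].$$

The preceding bounds give $\mathcal Z/c_q^K\to1$. They also show that the density of the sample under this law, relative to the original one, tends to 1 in $L^2$. It suffices to prove Gaussian convergence under the new law. The mixing property carries over, because the weights depend only on $D$ and the levels.

Condition on the marked phases and split the circle into unit cells, on each of which the weight varies by a bounded factor. As in Eq. (17), we find for $Y\ge0$

$$\hat{\mathbb E}\,Y(x_0)\le C\sup\Big\|\sup_{k\le E<k+1}Y(E)\Big\|_2'. \tag{25}$$

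The outer supremum runs over cells, marked sites, and their phases. For $x_0$ in cell $k$, we have $\langle j|\psi_0\rangle^2\le2\pi f_{|j\rangle}(k+i)$. Hence the amplitudes $\chi_\alpha=\langle j_\alpha|\psi_0\rangle/\sqrt{w_{j_\alpha}}$ have bounded moments of all orders.

Fix a unit vector $\beta\in\mathbb R^K$. With $k=\lfloor x_0\rfloor$, let

$$v=\sum_\alpha\beta_\alpha\,\Lambda_{\pi\tau}(k-d_{j_\alpha})^{-1/2}\,|j_\alpha\rangle.$$

For each fixed $z$ in the upper half-plane, Eqs. (15), (23), and (25) give

$$\hat{\mathbb E}\,|\ln f_v(x_0+Mz)|\le C_z(M^{-1/2}+M/\tau)\to0.$$

The function $f_v(x_0+Mz)$ is the Poisson integral of the measure with masses $\langle v|\psi_n\rangle^2/M$ at the points $(x_n-x_0)/M$. This measure therefore converges vaguely to Lebesgue measure, in probability. Since $(x_M-x_0)/M\to1$, we conclude that $M^{-1}\sum_{n=0}^{M-1}\langle v|\psi_n\rangle^2\to1$.

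By polarization in $\beta$, the $K$ vectors $\big(\langle j_\alpha|\psi_n\rangle/\sqrt{Mw_{j_\alpha}}\big)_{0\le n<M}$ are asymptotically orthonormal. After mixing, the $\chi_\alpha$ are their scalar products with an independent uniform vector of length $\sqrt M$. These converge to independent standard Gaussians, and the moments converge as well.

The case $K=1$ gives $\mathbb E\,\mathrm{IPR}_q=[1+o(1)]g_qc_q$. The case $K=2$ gives

$$\mathbb E\,\mathrm{IPR}_q^2=[1+o(1)]g_q^2c_q^2+\mathbb E\,\mathrm{IPR}_{2q}.$$

As $c_{2q}\le c_q\max\Lambda_{\pi\tau}^q=o(c_q^2)$, Result 2 is proved.

### E. Critical point

We now take $\tau$ bounded, and allow constants to depend on the bound.

*Reduction to a Gaussian matrix.* Write $B=(1+i\kappa)(1-i\kappa)^{-1}$ with $\kappa$ real and symmetric. The eigenphases $\phi_k$ of $B$ obey Dyson's equation with pair force $\frac12\cot\frac12(\phi_k-\phi_l)$. Let $\lambda_k$ obey it with pair force $1/(\lambda_k-\lambda_l)$ and the same noise, also starting from zero. The $\lambda_k$ are distributed as the eigenvalues of $X(t)$. Their largest modulus up to time $t$ is $\lambda_*=O(N^{-1/2})$ in probability.

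At an index $k$ where $\phi_k-\lambda_k$ is maximal, $\phi_k-\phi_l\ge\lambda_k-\lambda_l$ for all $l$, and the two differences have the same sign. By monotonicity of the cotangent, the derivative of $\phi_k-\lambda_k$ is at most $CN\lambda_*$ when $\lambda_*\le1$. The minimum is treated in the same way. Hence

$$\max_k|\phi_k-\lambda_k|\le CNt\lambda_*=O(N^{-3/2}).$$

Both matrices are orthogonally invariant in law, so we can give them the same Haar eigenvectors. This produces a GOE matrix $V$, independent of $D$, with $\|N\kappa/\pi-\sqrt\tau\,V\|\to0$ in probability.

Let $\alpha=\operatorname{diag}[\pi(d_j-i)/N]$ and $A=(N/\pi)\tan\alpha$. Multiplying out shows that

$$1-e^{2i\alpha}B=-2i(1-i\tan\alpha)^{-1}(\tan\alpha+\kappa)(1-i\kappa)^{-1}.$$

Inverting this identity and conjugating with $e^{i\alpha}$, we find

$$\Big(A+\frac N\pi\kappa\Big)^{-1}=\frac\pi N\Big[\cos\alpha\,\cot\frac{\pi(\mathcal H-i)}N\,\cos\alpha+\sin\alpha\cos\alpha\Big]. \tag{26}$$

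The right side differs from $\cos\alpha\,(\mathcal H-i)^{-1}\cos\alpha$ by $O(1/N)$ in norm. The cosines can be dropped. Indeed, $|1-\cos\alpha_j|\le C|D_{jj}-1|+C/N$, and

$$\|(D-1)(\mathcal H-i)^{-1}\|\le\|B-1\|+2\pi/N\to0.$$

Also $\operatorname{Im}A_j\le-1/2$, so $A$ plus any real symmetric matrix has an inverse of norm at most 2. It follows that $(\mathcal H-i)^{-1}-(A+\sqrt\tau\,V)^{-1}\to0$ in norm, in probability.

For the RP ensemble and for $\mathcal H^{(L)}$, this representation is exact with $A_j=d_j-i$. All three models have the following properties:

- The $d_j$ have density at most 1, and their signs are independent and symmetric given their moduli.
- $\operatorname{Re}A_j^{-1}$ is odd in $d_j$.
- For $|d_j|\ge1$, one has $|A_j^{-1}|\le C/|d_j|$ and $|\operatorname{Im}A_j^{-1}|\le C/d_j^2$.

*Removing distant sites.* Let $G_n$ be the inverse of the first $n\times n$ block of $A+\sqrt\tau\,V$. Let $v$ be the Gaussian column that couples site $n+1$ to this block. The Schur complement formula reads

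$$G_{n+1}-G_n=\frac{\xi\xi^T}{A_{n+1}+\Sigma},\qquad \xi=|n+1\rangle-G_nv,\qquad \Sigma=\sqrt\tau\,V_{n+1,n+1}-v^TG_nv. \tag{27}$$

The denominator has imaginary part at most $-1/2$. Its inverse therefore differs from $1/A_{n+1}$ by at most $|\Sigma|(1+2|\Sigma|)/|A_{n+1}|^2$.

We use the Hilbert space norm $\|G\|_*^2=\operatorname{tr}G^\dagger G+|\operatorname{tr}G|^2$. Condition on all the $|d_j|$ and reveal the sites one at a time. As long as $\|G_n\|_*\le R$, with $R\ge2$, the conditional $p$-norms of $\|\xi\|$ and $\Sigma$ are at most $CR$.

The increment (27) is then a sum of two terms. The first, $\xi\xi^T\operatorname{Re}A_{n+1}^{-1}$, is a martingale difference with variance at most $CR^4/d_{n+1}^2$. The second has mean norm at most $CR^4/d_{n+1}^2$.

Let $n_L$ be the number of sites with $|d_j|\le L$. The mean of $\sum_{j>n_L}d_j^{-2}$ is at most $2/L$. Stopping when $\|G_n\|_*$ exceeds $R$, and using the Doob and Markov inequalities, we get for $0<\delta<1$

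$$\mathbb P\Big(\sup_{n\ge n_L}\|G_n-G_{n_L}\|_*>\delta\Big)\le\frac{CR^4}{\delta^2L}+\mathbb P\big(\|G_{n_L}\|_*\ge R-1\big). \tag{28}$$

At fixed $L$, $G_{n_L}$ converges in law to $(\mathcal H^{(L)}-i)^{-1}$ as $N\to\infty$. By Wegner's estimate, the levels of $\mathcal H^{(L)}$ have bounded mean density. Their mean number is $2L$, so $\mathbb E\|(\mathcal H^{(L)}-i)^{-1}\|_*\le C\ln L$. With $R=L^{1/8}$, the right side of Eq. (28) vanishes when $N\to\infty$ and then $L\to\infty$.

*The limit operator.* For the Poisson model, Eq. (28) shows that $(\mathcal H^{(L)}-i)^{-1}$ is a Cauchy family in probability. Call its limit $G$. For the two ensembles, it shows that $(\mathcal H-i)^{-1}\to G$ in law.

As a norm limit of such resolvents, $G$ is compact and normal, and

$$G=\sum_n(x_n-i)^{-1}|\psi_n\rangle\langle\psi_n|$$

with real $x_n$ and orthonormal $|\psi_n\rangle$. The Wegner and Minami bounds for $\mathcal H^{(L)}$ are uniform in $L$ and pass to the limit. Hence the $x_n$ are almost surely simple and avoid any prescribed point. Norm convergence then implies convergence of the individual levels and eigenstates.

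It remains to check completeness. By Eq. (11), the mean spectral measure of site $j$ in the CRP ensemble is centered at $d_j$. It is the periodized convolution of a Lorentzian of width $\pi\tau(1-1/N)$ with a Gaussian of variance $2\tau$. These measures are tight uniformly in $N$. No weight escapes to infinity, so $\sum_n\langle j|\psi_n\rangle^2=1$ for every $j$ in the limit. Thus $G$ is the resolvent of a self-adjoint operator, and parts (a) and (b) of Result 3 are proved.

*Intermediate statistics.* For $\tau_*>0$, Eqs. (19) and (20) with Fatou's lemma give $\mathbb E s_0^{-3/2}<\infty$ in the limit. This excludes Poisson statistics. Next, Eq. (13) gives

$$\operatorname{Var}a(iy)=\frac2{N^2}\sum_{k\ge1}e^{-4\pi ky/N}\,\mathbb E|\operatorname{tr}S^k|^2.$$

This variance converges to that of the limiting process, since the level counts in unit cells have bounded moments. By Eq. (12), the limit is at least a positive constant times $1/y$ for $y\ge1$. For the COE it is at most $C/y^2$, by Eq. (16). This proves part (c).

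*Scaling functions.* In the CRP ensemble, $\bar r$ and $\overline{\mathrm{IPR}}_2$ are expected sums over the levels in $[0,1)$. The summands are bounded and continuous in the levels and eigenstates. Their number has a bounded second moment, and the spacings are tight because $\mathbb Es_n=1$. The averages therefore tend to $\mathcal R(\tau_*)$ and $\mathcal I(\tau_*)>0$. The corresponding RP sums have the same limits, with Minami's estimate supplying the moment bound.

This holds along every sequence $\tau\to\tau_*$. The convergence is thus locally uniform, and the limits are continuous. At $\tau_*=0$ the operator is diagonal, which gives the stated values.

Result 1 controls $\bar r$ at large $\tau$ uniformly in $N$. It identifies $\mathcal R(\infty)$ and extends the uniform convergence to all $t$. Applying Eq. (8) along sequences in which $N$ grows sufficiently fast compared with $\tau$ gives $\tau\mathcal I(\tau)\to3/(2\pi^2)$.

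Since $N\Gamma=2\pi^2\tau$, the second formula in Eq. (9) reduces to Eq. (8) when $\tau\to\infty$. For bounded $\tau$ it holds because $\Gamma\to0$. Every sequence has a subsequence of one of these two types, which completes the proof of Result 3.

### F. Shape of the eigenstates

Finally, Eq. (11) lists the Fourier coefficients of the probability density

$$\mathbb E\sum_{n=1}^N\langle l|\psi_n\rangle^2\,\delta\big(\theta-\theta_n+\theta_j^{(0)}\big).$$

It equals $\mathcal V(\theta)/2\pi$ for $l=j$ and $1/2\pi$ for $l\ne j$. The sum over $l$ is the density of levels at phase difference $\theta$. Dividing the term $l=j$ by this sum proves Result 4.

The function $\mathcal V$ is a Voigt profile wrapped around the circle. For $\Gamma\gg1$ it is flat up to corrections that are exponentially small in $\Gamma$. The unwrapped Lorentzian used in Ref. [8] instead varies by a relative amount of order $\Gamma^{-2}$. This is consistent with the mismatch reported there at $\gamma=0.5$.

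## V. Conclusions and outlook

We have proved that the CRP ensemble has the three phases proposed in Ref. [8]. The ergodic transition is governed by $\Gamma$ through the explicit crossover (8), and the localization transition is governed by $\tau$. At finite $\tau$, the levels and eigenstates of both the CRP and the RP ensemble are described by one operator $\mathcal H_\tau$. It combines normalizable eigenstates with level repulsion, and it connects the localized phase to the fractal one.

We have not obtained $\mathcal R$ and $\mathcal I$ in closed form, and we do not claim that the exponent in Eq. (7) is optimal. It would also be interesting to treat Brownian motions with non-uniform variances, which are candidates for multifractal Floquet models. The phase average behind Eq. (11) remains available there, but the arguments based on the geometry of $U(N)/O(N)$ would have to be replaced.
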